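\documentclass[12pt]{amsart}
\usepackage[margin=60pt]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathbf X}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\br}{\mathrm{br}}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{{\boldsymbol\lambda}}

\begin{document}
\title[Infinitely many cookies on general trees]{Multi-excited random walks with infinitely many cookies on general trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multi-excited random walk eats one cookie at each visit to a vertex, and this cookie sets the bias of its next step. Mills and Nguyen located the transition between recurrence and transience on a general tree when the cookie stacks are finite, identical and biased towards the root. We remove all three restrictions. For arbitrary stacks, the threshold is expressed through ruin probabilities from which the largest local times have been trimmed. For identical stacks we obtain concrete criteria. The branching-ruin number remains the threshold when the total drift is finite. When the total drift diverges at a moderate rate, a variational quantity takes its place on trees of bounded degree. If the $j$-th cookie has strength $\alpha j^{-a}$ with $1/2<a<1$, the transition on spherically symmetric trees of bounded degree occurs when level $n$ has
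$\exp\{c_*n^{(1-a)/a}(1-(2a-1)/\log^2n)\}$
vertices, for an explicit $c_*$. In this range the usual criterion by ruin probabilities is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The bias felt by an excited random walk at a vertex changes with the number of visits to that vertex. On a tree, a bias towards the root competes with the branching. With finitely many cookies per vertex, the two effects balance on trees of polynomial growth, and the outcome can be read from the probability that one excursion reaches a given vertex. With infinitely many cookies, the drift collected at a vertex may grow without bound with the local time. It then matters not only whether an excursion reaches a vertex, but also how often. This paper determines the phase transition in that setting.

\subsection{Description of the model and main results}

Let $\T=(V,E)$ be an infinite, locally finite tree with root $\rho$. We write $v^{-1}$ for the parent of $v$, $|v|$ for its distance to $\rho$, and $\T_n=\{v:|v|=n\}$. Fix positive numbers $\bl=(\lambda_v^{(j)})_{v\ne\rho,\,j\ge1}$. The \textbf{multi-excited random walk} $\X$ starts at $\rho$ and always leaves $\rho$ through a uniformly chosen edge. On its $j$-th visit to $v\neq\rho$, it steps to $v^{-1}$, or to a given child $w$, with respective probabilities
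$$
p_\bl(v,v^{-1},j)=\frac{\lambda_v^{(j)}}{\lambda_v^{(j)}+\deg(v)-1},\qquad
p_\bl(v,w,j)=\frac{1}{\lambda_v^{(j)}+\deg(v)-1}.
$$
To prevent trapping in a finite set, we always assume that
\begin{equation}\label{nondeg}
\sum_{j\ge1}p_\bl(v,u,j)=\infty\quad\text{whenever } u\sim v .
\end{equation}
We call $\X$ \textbf{recurrent} if it visits every vertex infinitely often, and \textbf{transient} if it visits every vertex finitely often.

Excited random walks go back to Benjamini and Wilson \cite{BW} and Zerner \cite{Z}. On $\Z$, cookies of both signs were treated by Kosygina and Zerner \cite{KZ}, and infinite signed stacks with finite total drift by Letterhos \cite{Le}. Regular trees were studied by Volkov \cite{V} and by Basdevant and Singh \cite{BS}. On general trees, thresholds are known for digging walks with boundedly many cookies \cite{CHK} and for one cookie \cite{LN}. The closest earlier work is that of Mills and Nguyen \cite{MN}, who consider
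\begin{equation}\label{stack}
\lambda_v^{(j)}=1+\alpha_j\deg(v),\qquad \alpha_j\in[0,\infty).
\end{equation}
For such stacks, put
$$
\beta_j:=\frac{\alpha_j}{1+\alpha_j},\qquad D(x):=\sum_{j\le x}\beta_j,\qquad D:=D(\infty).
$$
Let $\Pi$ be the family of cutsets separating $\rho$ from infinity, each edge being identified with its endpoint farther from $\rho$. For a function $L$ tending to infinity, set
$$
\br(\T,L):=\sup\Big\{\gamma>0:\ \inf_{\pi\in\Pi}\sum_{v\in\pi}e^{-\gamma L(|v|)}>0\Big\},
$$
with $\sup\emptyset=0$. Then $\br_r(\T):=\br(\T,\log)$ is the \textbf{branching-ruin number} of \cite{CKS}. Theorem 1.1 of \cite{MN} states that, if only finitely many $\alpha_j$ are non-zero, then $\X$ is transient for $\br_r(\T)>D+1$ and recurrent for $\br_r(\T)<D+1$.

Our first result applies to every $\T$ and every $\bl$. A \textbf{flow} is a non-zero function $\theta:V\to[0,1]$ such that $\theta(v)$ is the sum of $\theta$ over the children of $v$. It induces a measure $\m_\theta$ on the rays $\xi=(\xi_n)_{n\ge0}$ from $\rho$, which gives mass $\theta(v)$ to the rays through $v$. Let $K_v(z,\cdot)$ be the law of the number of successes before the $z$-th failure in independent trials, the $j$-th of which fails with probability $p_\bl(v,v^{-1},j)$. Let $R_v(x,\cdot)$ be the binomial law with parameters $x$ and $1/(\deg(v)-1)$. We regard both as kernels on $\N=\{1,2,\dots\}$, so that mass sent to $0$ is lost. For a finite measure $\mu$ on $\N$ and $h\ge0$, let $\mathsf T_h\mu$ be $\mu$ with its top mass $h$ removed:
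$$
(\mathsf T_h\mu)[k,\infty):=\big(\mu[k,\infty)-h\big)_+,\qquad k\ge1 .
$$

\begin{definition}
Let $f:V\to[0,1]$ be non-increasing away from the root, and set $\nabla f(v):=f(v)-\max_{w^{-1}=v}f(w)$, with $\max\emptyset=0$. Define
$$
\nu_v:=\delta_1\quad\text{if }|v|=1,\qquad
\nu_w:=\big(\mathsf T_{\nabla f(v)}(\nu_vK_v)\big)R_v\quad\text{if }w^{-1}=v\ne\rho .
$$
The \textbf{trimmed ruin probability} of $v$ is $r_f(v):=\nu_v(\N)$. We call $f$ \textbf{sustainable} along $\xi$ if $r_f(\xi_n)\ge f(\xi_n)$ for all $n\ge1$. An increasing function $\varphi:[0,1]\to[0,1]$ is \textbf{admissible} if, for some flow $\theta$, the function $\varphi\circ\theta$ is sustainable along a set of rays of positive $\m_\theta$-measure.
\end{definition}

Sustainability is thus decided by a deterministic recursion along one ray. For $f=0$ we recover the \textbf{ruin probability} $r(v):=r_0(v)$ of \cite{CKS,MN}, that is, the probability that the walk restricted to the path from $\rho$ to $v$ reaches $v$ during its first excursion. We set $r(\rho):=1$.

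\begin{theorem}\label{thm:gen}
Let $\T$ and $\bl$ be arbitrary.
\begin{enumerate}
\item[(i)] If $t\mapsto t$ is admissible, then $\X$ is a.s. transient.
\item[(ii)] If $t\mapsto t/\log^2(e/t)$ is not admissible, then $\X$ is a.s. recurrent.
\item[(iii)] Let $\br_\bl(\T):=\sup\{\gamma>0: t\mapsto t^{1/\gamma}\text{ is admissible}\}$. Then $\X$ is a.s. transient if $\br_\bl(\T)>1$ and a.s. recurrent if $\br_\bl(\T)<1$.
\end{enumerate}
\end{theorem}

For the stacks \eqref{stack} there are three regimes. The middle one is described by the condition
\begin{equation}\label{H}
D(x)\sim G(x),\quad\text{where } G:[1,\infty)\to(0,\infty),\quad G(x)\uparrow\infty,\quad G(x)/\sqrt x\downarrow0 .
\end{equation}
It holds whenever $D(\cdot)$ is unbounded and regularly varying with index in $[0,1/2)$: take $G(x)=\sup_{t\ge1}D(tx)/\sqrt t$ and use \cite[Theorem 1.5.3]{BGT}. A \textbf{profile} is a sequence $x=(x_i)_{i\ge1}$ in $[1,\infty)$, to be thought of as the square root of the local time along a ray $\xi$. Its \textbf{action} is
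$$
\A_n(\xi,x):=\sum_{i=1}^{n-1}\big(x_{i+1}-x_i+b_{\xi_i}(x_i)\big)_+^2,
\qquad b_v(x):=\frac{G(\deg(v)x^2)}{2x}.
$$
Let $\br_G(\T)$ be the supremum of those $\gamma>0$ for which there is a flow $\theta$ such that
$$
\Big\{\xi:\ \sup_n\theta(\xi_n)e^{\gamma\A_n(\xi,x)}<\infty\text{ for some profile }x\Big\}\quad\text{is not $\m_\theta$-null.}
$$

\begin{theorem}\label{thm:stack}
Assume \eqref{stack}, where infinitely many $\alpha_j$ may be non-zero.
\begin{enumerate}
\item[(a)] If $D<\infty$, then $\br_\bl(\T)=\br_r(\T)/(D+1)$ for every $\T$. Hence $\X$ is a.s. transient if $\br_r(\T)>D+1$ and a.s. recurrent if $\br_r(\T)<D+1$.
\item[(b)] If \eqref{H} holds and $\T$ has bounded degree, then $\X$ is a.s. transient if $\br_G(\T)>1$ and a.s. recurrent if $\br_G(\T)<1$. If $G$ is slowly varying, then $\br_G(\T)=\br(\T,L)$, where
$$
L(n):=\int_1^{z_n}\frac{G(z)}{z}\,dz\quad\text{and}\quad\int_1^{z_n}\frac{dz}{G(z)}=n .
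$$
\item[(c)] If $D(x)/\sqrt x\to\infty$ and $\T$ has bounded degree, then $\X$ is a.s. transient if some flow satisfies
\begin{equation}\label{energy}
\sum_{v\ne\rho}\theta(v)^2\Big(\frac1{r(v)}-\frac1{r(v^{-1})}\Big)<\infty ,
\end{equation}
and a.s. recurrent otherwise.
\end{enumerate}
\end{theorem}

Part (a) contains the theorem of \cite{MN}. For $\alpha_j=\alpha j^{-a}$, part (a) covers $a>1$ and part (c) covers $0\le a<1/2$. For $a=1$, part (b) places the transition at $\br(\T,\log^2)=\alpha/2$. For $1/2<a<1$ we also determine the critical window. Recall the \textbf{intermediate branching number} of Amir and Yang \cite{AY},
$$
\mathrm{IBN}(\T):=\sup\Big\{\gamma>0:\inf_{\pi\in\Pi}\sum_{v\in\pi}\exp(-|v|^\gamma)>0\Big\}.
$$

\begin{theorem}\label{thm:power}
Assume \eqref{stack} with $\alpha_j=\alpha j^{-a}$, $\alpha>0$ and $1/2<a<1$, and let $\T$ have bounded degree. Set
$$
\kappa:=\frac{1-a}{a},\qquad
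c_*:=\frac{a}{2(1-a)(2a-1)^2}\Big(\frac{2a(2a-1)\alpha}{1-a}\Big)^{1/a}.
$$
\begin{enumerate}
\item[(i)] $\X$ is a.s. transient if $\mathrm{IBN}(\T)>\kappa$ and a.s. recurrent if $\mathrm{IBN}(\T)<\kappa$.
\item[(ii)] If $\log|\T_n|\le c_*n^\kappa(1-\sigma/\log^2n)$ for some $\sigma>2a-1$ and all large $n$, then $\X$ is a.s. recurrent.
\end{enumerate}
Suppose in addition that $\T$ is spherically symmetric and $\log|\T_n|=O(n^\kappa)$.
\begin{enumerate}
\item[(iii)] If $\log|\T_n|\ge c_*n^\kappa(1-\sigma/\log^2n)$ for some $\sigma<2a-1$ and all large $n$, then $\X$ is a.s. transient.
\item[(iv)] We have $r(v)\ge\exp\{-((2a)^{-\kappa}c_*+o(1))|v|^\kappa\}$ as $|v|\to\infty$.
\end{enumerate}
\end{theorem}

Parts (ii) and (iv) show that the trimming in Theorem~\ref{thm:gen} cannot be omitted. Take a spherically symmetric tree of degree at most three with $\log|\T_n|\sim cn^\kappa$ and $(2a)^{-\kappa}c_*<c<c_*$. The uniform flow satisfies \eqref{energy}, and $\inf_\pi\sum_{v\in\pi}r(v)^\gamma>0$ for some $\gamma>1$. The latter is the condition that gives transience for the models in \cite{CKS,CHK,LN}. Our walk is nevertheless recurrent.

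We do not decide the cases of equality in Theorem~\ref{thm:gen}(iii) and Theorem~\ref{thm:stack}(a),(b) for general trees. Stacks outside the three regimes, such as $a=1/2$, are covered only by Theorem~\ref{thm:gen}. The same is true of unbounded degrees when $D=\infty$; see Remark~\ref{rem:deg}.

\subsection{Structure of the paper and strategies of the proof}

Section~\ref{sec:constr} reduces transience to the survival of the tree-indexed chain of forward steps, in the manner of \cite{KZ,BS}.

Section~\ref{sec:trim} proves Theorem~\ref{thm:gen}. The arguments of \cite{CKS,CHK,LN,MN} rest on quasi-independence of the ruin percolation, which fails in the example above. We use monotonicity instead. The worst that the siblings of a vertex can do is to survive exactly when the local time at their parent is largest, and trimming accounts for this case. The recursion resembles the cutoff of Brunet and Derrida \cite{BD} for travelling fronts. For the converse we use the law of the leftmost surviving ray as a flow, a device taken from capacity estimates such as \cite{BPP}.

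Section~\ref{sec:forward} shows that, under \eqref{H}, the square root of the chain has nearly Gaussian increments with drift $-b_v$ and variance $1/2$. Following a profile therefore has probability about $e^{-\A_n}$. Exit times of the corresponding diffusion with a power-law drift were studied by DeBlassie and Smits \cite{DS}. The growth of the tree must pay for the action at every level, not only at the last one. This principle is familiar from branching random walks \cite{LPe,FZ}.

Theorems~\ref{thm:stack} and~\ref{thm:power} are proved in Sections~\ref{sec:stack} and~\ref{sec:power}. The constant $2a-1$ comes from a Riccati inequality, as in Kneser's oscillation test. Throughout, $c$ and $C$ are positive constants that may change from line to line.

\section{Strong construction}\label{sec:constr}

In this section we build $\X$ from independent instructions and relate it to a survival event.

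\subsection{Instructions and forward steps}

Let $\omega_v(j)$, for $v\in V$ and $j\ge1$, be independent random neighbours of $v$, with law $p_\bl(v,\cdot,j)$ for $v\ne\rho$ and uniform law for $v=\rho$. On its $j$-th visit to $v$, the walk moves to $\omega_v(j)$. An instruction at $v$ is \textbf{backward} if it equals $v^{-1}$. By \eqref{nondeg}, a.s. every neighbour of $v$ occurs infinitely often in $\omega_v$. Hence, if one vertex is visited infinitely often, then so are all, and $\X$ is either recurrent or transient.

For a child $w$ of $v\ne\rho$, let $\Psi_w(z)$ be the number of instructions equal to $w$ before the $z$-th backward instruction at $v$, with $\Psi_w(0)=0$. This is non-decreasing in $z$. The sum $\sum_w\Psi_w(z)$ has law $K_v(z,\cdot)$. Given this sum, $(\Psi_w(z))_w$ is multinomial with equal cell probabilities. Set
$$
Z_v:=1\quad\text{for }|v|\le1,\qquad Z_w:=\Psi_w(Z_{w^{-1}})\quad\text{for }|w|\ge2 .
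$$
Call $v$ \textbf{open} if $Z_v>0$. This has probability $r(v)$. Let $\mathcal S$ be the event that some ray is open.

\begin{lemma}\label{lem:01}
If $\P(\mathcal S)>0$, then $\X$ is a.s. transient. Otherwise it is a.s. recurrent.
\end{lemma}

\begin{proof}
We adapt the tail argument of \cite{CHK,MN}. For $v\neq\rho$, let $\mathcal S(v,z)$ be the event that the recursion started from the value $z$ at $v$ is positive at infinitely many vertices. If $\X$ is recurrent, stop it at its $z$-th step from $v$ to $v^{-1}$. The numbers of steps $u^{-1}\to u$ made so far, for $u$ in the subtree of $v$, solve the recursion and have finite support. So no $\mathcal S(v,z)$ occurs.

If $\X$ is transient, it escapes along a ray $\xi$. Let $C_n\geq1$ be the total number of steps $\xi_{n-1}\to\xi_n$. Exactly $C_n-1$ backward instructions are used at $\xi_n$, so $C_{n+1}\le\Psi_{\xi_{n+1}}(C_n)$. Thus $\mathcal S(\xi_n,C_n)$ occurs for every $n$.

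For each $n$, transience therefore coincides a.s. with $\bigcup_{|v|\ge n}\bigcup_z\mathcal S(v,z)$. By Kolmogorov's law it has probability $0$ or $1$, and it contains $\mathcal S$. If it has probability $1$, then some $\mathcal S(v,z)$ with $|v|\ge2$ has positive probability. So does the independent event $\{Z_v\ge z\}$, and hence $\P(\mathcal S)>0$.
\end{proof}

Order the children of each vertex. On $\mathcal S$, let $\xi^*$ be the leftmost open ray. If $\P(\mathcal S)>0$, then
$$
\theta^*(v):=\P(\mathcal S,\ v\in\xi^*)
$$
is a flow, and $\m_{\theta^*}=\P(\mathcal S,\ \xi^*\in\cdot\,)$.

\subsection{Forced instructions}\label{sec:forced}

Under \eqref{stack}, we use the following representation from \cite{MN}. At $v\ne\rho$, declare each index $j$ \textbf{forced} with probability $\beta_j$, independently. Forced instructions are backward. The other indices read successive entries of an independent i.i.d. sequence of uniform neighbours of $v$.

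Fix a child $w$. Let $H(z)$ count the entries $w$ before the $z$-th entry $v^{-1}$ in that sequence. It is a sum of $z$ independent geometric variables with mean $1$ and variance $2$, and $\E e^{tH(z)}=(2-e^t)^{-z}$ for $t<\log2$. Let $J_m$ be the number of forced indices up to $m$, and $J:=J_\infty$. At most $J$ of the first $z$ backward instructions are forced, and at least $J_{z-1}$ of the first $z-1$ are. Therefore
\begin{equation}\label{sandwich}
H\big((z-J)_+\big)\le\Psi_w(z)\le H(z-J_{z-1})\le H(z),\qquad z\ge1 .
\end{equation}

\begin{remark}\label{rem:deg}
If $D=\infty$, there are recurrent spherically symmetric trees of arbitrarily fast growth, so Theorem~\ref{thm:power}(i) needs a condition on the degrees. Indeed, $\sum_w\Psi_w(z)$ is at most the $z$-th forced index, whose law does not involve $\deg(v)$. Given the first $n$ levels of the tree, $\sum_{w\in\T_{n+1}}Z_w$ is thus tight, uniformly in the degree chosen at level $n$. Since $\Psi_w\le H$, a sufficiently long unbranched stretch then kills $Z$ with probability at least $1-1/n$, whatever that degree is. Choose the degree last, and iterate.
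\end{remark}

\section{Trimmed ruin probabilities}\label{sec:trim}

In this section $\T$ and $\bl$ are arbitrary. We prove Theorem~\ref{thm:gen} and then give a practical test for sustainability.

\subsection{Proof of Theorem~\ref{thm:gen}}

\begin{proposition}\label{prop:suff}
Let $\theta$ be a flow, and let $f\ge\theta$ satisfy $\nabla f\ge\nabla\theta$. If $f$ is sustainable along a set of rays of positive $\m_\theta$-measure, then $\P(\mathcal S)>0$.
\end{proposition}

\begin{proof}
Let $\theta'\le\theta$ be the flow obtained by restricting $\m_\theta$ to the closed set of rays along which $f$ is sustainable. Fix $n$. Let $u_v(z)$ be the probability that the recursion started from $z$ at $v$ is positive somewhere in $\T_n$. We show by downward induction that
\begin{equation}\label{ind}
\nu_v(u_v)\ge\theta'(v),\qquad 1\le|v|\le n .
\end{equation}
If $|v|=n$ and $\theta'(v)>0$, then $\nu_v(u_v)=r_f(v)\ge f(v)\ge\theta'(v)$. For leaves, $\theta'(v)=0$.

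Now let $|v|<n$, and list its children $w_1,\dots,w_m$ so that $w_m$ has the largest value of $\theta$. Put $\mu:=\nu_vK_v$, $g_i:=R_vu_{w_i}$ and $h_i:=1-\prod_{j\le i}(1-g_j)$. Each $g_i$ is non-decreasing. Multinomial vectors are negatively associated \cite{JP}. In particular, the expectation of a product of non-negative non-increasing functions of distinct coordinates is at most the product of their expectations. Since the subtrees use independent instructions, this gives $\nu_v(u_v)\ge\mu(h_m)$.

We claim that $\mu(h_i)\ge t_i:=\sum_{j\le i}\theta'(w_j)$. This is trivial for $i=0$. Given the claim for $i-1$, choose $0\le h\le h_{i-1}$ with $\mu(h)=t_{i-1}$. We have $t_{i-1}\le\nabla\theta(v)\le\nabla f(v)$. Hence the measure $(1-h)\mu$ gives each set $[k,\infty)$ at least as much mass as $\mathsf T_{\nabla f(v)}\mu$ does. Since $h_i\ge h+(1-h)g_i$,
$$
\mu(h_i)\ge t_{i-1}+(\mathsf T_{\nabla f(v)}\mu)(g_i)=t_{i-1}+\nu_{w_i}(u_{w_i})\ge t_i .
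$$
This proves \eqref{ind}. Taking $|v|=1$ with $\theta'(v)>0$ and letting $n\to\infty$, we obtain $\P(\mathcal S)\ge\theta'(v)$.
\end{proof}

\begin{proposition}\label{prop:nec}
Let $\varphi:[0,1]\to[0,1]$ be continuous, with $\varphi(0)=0$ and $0\le\varphi'(t)\le C/\log^2(e/t)$ for $t>0$. If $\P(\mathcal S)>0$, then $\varphi$ is admissible.
\end{proposition}

\begin{proof}
Write $\theta=\theta^*$ and $f=\varphi(\eps\theta)$, with $\eps\in(0,1)$. At each vertex, select a child with the largest value of $\theta$, and call the other children \emph{light}. A light vertex carries at most half the flow of its parent, and $\nabla\theta(v)$ is the total flow into the light children of $v$. The light vertices with exactly $k$ light strict ancestors form an antichain, so they carry total flow at most $1$. Their parents have $\theta\le2^{-k}$. Therefore
\begin{equation}\label{total}
\sum_v\nabla f(v)\le C\eps\sum_{v:\,\theta(v)>0}\frac{\nabla\theta(v)}{\log^2(e/\theta(v))}
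\le C\eps\sum_{k\ge0}\frac1{(1+k\log2)^2}\le C\eps .
\end{equation}

We next realise the trimming by events. Write $\mathsf T_{\nabla f(v)}(\nu_vK_v)=(1-h_v)\,\nu_vK_v$ with $h_v:\N\to[0,1]$, and set $h_v(0)=0$. Let $(U_v)$ be independent uniform variables on $[0,1]$, independent of the instructions. Let $I_v$ be the whole space for $|v|=1$, and define
$$
A_v:=I_v\cap\Big\{U_v<h_v\Big(\sum_{w^{-1}=v}Z_w\Big)\Big\},\qquad
I_w:=(I_v\setminus A_v)\cap\{Z_w>0\}\quad\text{for }w^{-1}=v .
$$
By induction, $\P(I_v,\ Z_v\in\cdot\,)=\nu_v$. Thus $\P(I_v)=r_f(v)$ and $\P(A_v)\le\nabla f(v)$. If $v$ is open, then either $I_v$ occurs or $A_u$ occurs for an ancestor $u$ of $v$.

Let $\pi$ be the set of vertices $v\neq\rho$ with $r_f(v)<f(v)$ that have no strict ancestor with this property. It is an antichain. By \eqref{total} and $f\le C\eps\theta$,
$$
\P(\mathcal S,\ \xi^*\text{ meets }\pi)\le\sum_u\P(A_u)+\sum_{v\in\pi}f(v)\le C\eps .
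$$
For small $\eps$ this is less than $\P(\mathcal S)$. Since $f$ is sustainable along every ray avoiding $\pi$, the flow $\eps\theta$ shows that $\varphi$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
By Lemma~\ref{lem:01}, part (i) is Proposition~\ref{prop:suff} with $f=\theta$, and part (ii) follows from Proposition~\ref{prop:nec}. For $\gamma>1$, Proposition~\ref{prop:suff} applies to $f=\theta^{1/\gamma}$ and the flow $\theta/\gamma$. For $\gamma<1$, Proposition~\ref{prop:nec} applies to $\varphi(t)=t^{1/\gamma}$. This gives (iii).
\end{proof}

\subsection{A test for sustainability}

\begin{lemma}\label{lem:block}
Fix $f$, a ray $\xi$, levels $1=n_0<n_1<\cdots$ and positive integers $z_k$ with $z_0=1$. Let $p_k:=\P(Z_{\xi_{n_{k+1}}}\ge z_{k+1}\mid Z_{\xi_{n_k}}=z_k)>0$. If
\begin{equation}\label{blocksum}
\Sigma:=\sum_{k\ge0}\frac{f(\xi_{n_k})}{p_0\cdots p_k}<\infty ,
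\end{equation}
then $\eps f$ is sustainable along $\xi$ for all small $\eps>0$. Consequently, $t\mapsto t^{1/\gamma}$ is admissible if $f=\theta^{1/\gamma}$ satisfies \eqref{blocksum} on a set of rays that is not $\m_\theta$-null. Here $(n_k,z_k)$ may depend on the ray.
\end{lemma}

\begin{proof}
Define $\nu$ using $\eps f$, and put $m_k:=\nu_{\xi_{n_k}}[z_k,\infty)$. Since $\nabla f(\xi_n)\le f(\xi_n)-f(\xi_{n+1})$, the mass trimmed along $\xi$ from level $n_k$ onwards is at most $\eps f(\xi_{n_k})$. By monotonicity of $\Psi$, we get $m_{k+1}\ge p_km_k-\eps f(\xi_{n_k})$. If $\eps\Sigma\le1/2$, it follows that
$$
m_{k+1}\ge\tfrac12p_0\cdots p_k\ge\eps f(\xi_{n_k}).
$$
For $n_k\le n\le n_{k+1}$ we then have $r_{\eps f}(\xi_n)\ge m_{k+1}\ge\eps f(\xi_n)$. For the last assertion, one of the closed sets $\{\xi: f/m\text{ is sustainable along }\xi\}$, $m\in\N$, has positive measure, and $f/m=(m^{-\gamma}\theta)^{1/\gamma}$.
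\end{proof}

\section{Markov chains related to the number of forward steps}\label{sec:forward}

In this section we assume \eqref{stack} and \eqref{H}, and that all degrees are at most $\Delta$. Let $b(x):=G(x^2)/(2x)$. By \eqref{H}, the functions $b$ and $b_v$ are continuous and decrease to $0$, the functions $xb(x)$ and $xb_v(x)$ are non-decreasing, and $b\le b_v\le\sqrt\Delta\,b$. Along a fixed ray $\xi$ we abbreviate $Z_i=Z_{\xi_i}$, $b_i=b_{\xi_i}$ and $\A_n(x)=\A_n(\xi,x)$.

\subsection{One transition}

Fix $v\ne\rho$ of degree $d$ and a child $w$. Set
$$
Y:=\Psi_w(z)-z,\qquad \zeta:=\sqrt{\Psi_w(z)}-\sqrt z .
$$

\begin{lemma}\label{lem:step}
We have $\E Y\le-c<0$ for all $z\ge1$. Let $W$ be either $\zeta$ or $Y/(2\sqrt z)$, and let $\psi_z(t):=\log\E e^{tW}$. For each $\Lambda<\infty$, as $z\to\infty$,
\begin{equation}\label{step}
\psi_z'(0)=-(1+o(1))\,b_v(\sqrt z),\qquad \psi_z''(t)=\tfrac12(1+o(1))\quad\text{uniformly in }t\in[0,\Lambda].
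\end{equation}
For the stack of Theorem~\ref{thm:power} and $G(x)=\alpha x^{1-a}/(1-a)$, both errors $o(1)$ are $O(z^{-c})$.
\end{lemma}

\begin{proof}
Let $N$ be the index of the $z$-th backward instruction, so that $\E N\le dz$. We have $Y=\sum_{j\le N}\chi_j$, where $\chi_j:=\mathbf 1_{\{\omega_v(j)=w\}}-\mathbf 1_{\{\omega_v(j)=v^{-1}\}}$ has mean $-\beta_j$. Optional stopping (compare \cite{Le}) gives
\begin{equation}\label{wald}
\E Y=-\E D(N),\qquad \E(Y+D(N))^2\le\E\sum_{j\le N}\chi_j^2=\E\Psi_w(z)+z\le2z .
\end{equation}
Since $N$ is unbounded and increases with $z$, the first assertion follows.

By \eqref{H}, $D(N)\le CG(dz)(1+\sqrt{N/(dz)})$, so $D(N)/G(dz)$ is bounded in $L^2$. The number of backward instructions among the first $m$ has mean $m/d+O(\sqrt m)$ and variance at most $m$. By Chebyshev's inequality, $\P(|N-dz|>z^{3/4})=O(z^{-1/2})$. Outside this event, $G(N)/G(dz)=1+O(z^{-1/4})$. Hence $\E D(N)=(1+o(1))G(dz)$.

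Put $X:=(H(z)-z)/\sqrt z$, $X':=Y/\sqrt z$ and $\delta_z:=G(z)/\sqrt z$. Then $X'\le X$ by \eqref{sandwich}, and $\E X^2=2$. By \eqref{wald}, $\|X-X'\|_1=O(\delta_z)$ and $\|X'\|_2\le\sqrt2+O(\delta_z)$. H\"older's inequality yields
\begin{align*}
\|X-X'\|_2^2&=\E X'^2-\E X^2+2\E[X(X-X')]\\
&\le O(\delta_z)+2\|X\|_4\|X-X'\|_1^{1/2}\|X-X'\|_2^{1/2}=O(\delta_z^{1/2}).
\end{align*}
Next,
$$
0\le\frac{X'}2-\zeta=\frac{\zeta^2}{2\sqrt z}\le\frac12\min\Big(|X'|,\frac{X'^2}{\sqrt z}\Big)\le|X-X'|+\frac{2X^2}{\sqrt z}.
$$
In particular, $\E\zeta=(\E Y+O(1))/(2\sqrt z)$, which proves the estimate of $\psi_z'(0)$. Also, for both choices of $W$, we have $W\le X/2$ and $\|W-X/2\|_2=O(\delta_z^{1/4})$.

For $i=0,1,2$ and $t\in[0,\Lambda]$, the derivative of $y\mapsto y^ie^{ty}$ on $[W,X/2]$ is at most $C(1+|W|+e^{(\Lambda+1)X/2})$ in absolute value. This variable is bounded in $L^2$ for large $z$. By the Cauchy--Schwarz inequality,
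$$
\E[W^ie^{tW}]=\E[(X/2)^ie^{tX/2}]+O(\delta_z^{1/4}).
$$
By the explicit formula for $H$, the second derivative of $\log\E e^{tX/2}$ is $\frac12+O(z^{-1/2})$. This proves the estimate of $\psi_z''$. For the stack of Theorem~\ref{thm:power}, $D(x)=G(x)+O(1)$, so every relative error above is $O(z^{-c})$.
\end{proof}

A change of scale gives an upper bound that holds at all positive states.

\begin{lemma}\label{lem:upper}
For $\eps\in(0,1)$ and $\Lambda<\infty$, there is $\phi:\Z_+\to[1,\infty)$ such that, for all $v$, $w$, $z\ge1$ and $t\in[0,\Lambda]$,
$$
\E\exp\big\{t\big[\phi(\Psi_w(z))-\phi(z)+b_v(\phi(z))\big]\big\}\le e^{(1+\eps)t^2/4}.
$$
\end{lemma}

\begin{proof}
Let $(1+\eta)^3=1+\eps$ and $\phi(z):=(1+\eta)\sqrt{z+M}+M'$. By concavity, $t[\phi(\Psi_w(z))-\phi(z)]\le t'Y$, where $t':=t(1+\eta)/(2\sqrt{z+M})$. We claim that, for large $M$,
$$
\log\E e^{t'(Y-\E Y)}\le(1+\eta)t'^2(z+M)=(1+\eps)t^2/4 .
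$$
Since $2t'\sqrt z\le2\Lambda$, Lemma~\ref{lem:step} gives this for $z\ge z_0$, where $z_0$ does not depend on $M$. For $z<z_0$ and $t'\le1/2$, the left side is at most $Ct'^2$, so a large $M$ suffices.

It remains to arrange that $b_v(\phi(z))\le(1+\eta)|\E Y|/(2\sqrt{z+M})$. For large $z$ this follows from \eqref{step} and $\phi(z)\ge\sqrt z$, for any $M'\ge0$. For the finitely many other $z$ it holds when $M'$ is large, because $\E Y<0$ and $b_v\to0$.
\end{proof}

\subsection{The probability of following a profile}

\begin{lemma}\label{lem:lower}
Let $0<\eta<1/10$, $\ell\ge1/\eta$ and $y_n,\dots,y_{n+\ell}\ge\eta^{-2}\sqrt\ell$. Put
$$
u_i:=\big(y_{i+1}-y_i+(1+3\eta)b_i(y_i)\big)_+,\qquad n\le i<n+\ell .
$$
Suppose that, for $W=\zeta$ and $\Lambda=3(1+\max u_i)$, both errors in \eqref{step} are at most $\eta$ in absolute value whenever $\sqrt z\ge\frac12\min y_i$. Then, for an absolute constant $C_0$,
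$$
\P\big(Z_{n+\ell}\ge y_{n+\ell}^2\mid Z_n=\lceil y_n^2\rceil\big)\ge\exp\Big\{-(1+C_0\eta)\sum_iu_i^2-C_0\eta^{-2}\Big\}.
$$
\end{lemma}

\begin{proof}
Let $S_i:=\sqrt{Z_i}$, and let $\tau$ be the first $i$ with $S_i<y_i-\sqrt{\ell/\eta}$. Before $\tau$ we have $S_i\ge(1-\eta)y_i$, and hence $b_i(S_i)\le b_i(y_i)/(1-\eta)$. Put $\tilde u_i:=u_i+(\eta\ell)^{-1/2}$ and $t_i:=2\tilde u_i/(1-\eta)\le\Lambda$. Define $\widetilde\P$ by tilting the transition at each time $i<\tau$ by $e^{t_i(S_{i+1}-S_i)}$.

By \eqref{step}, a tilted increment has conditional mean at least $\tilde u_i-(1+3\eta)b_i(y_i)$ and conditional variance at most $1$. By Doob's inequality, with $\widetilde\P$-probability at least $1-\eta$, the martingale part of $S$ stopped at $\tau$ stays within $\sqrt{\ell/\eta}$ of $0$. On this event,
$$
S_i-y_i\ge(i-n)(\eta\ell)^{-1/2}-\sqrt{\ell/\eta}\qquad\text{for }n\le i\le\tau\wedge(n+\ell).
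$$
So $\tau>n+\ell$, and the event $A:=\{S_{n+\ell}\ge y_{n+\ell}\}$ occurs.

One tilted step has relative entropy $\int_0^{t_i}t\psi_{Z_i}''(t)\,dt\le(1+\eta)t_i^2/4$. The entropy inequality $\widetilde\P(A)\log(1/\P(A))\le\mathrm{Ent}(\widetilde\P\,|\,\P)+\log2$ therefore gives
$$
(1-\eta)\log\frac1{\P(A)}\le\frac{1+\eta}{(1-\eta)^2}\sum_i\tilde u_i^2+\log2 .
$$
Finally, $\sum\tilde u_i^2\le(1+\eta)\sum u_i^2+2\eta^{-2}$.
\end{proof}

\subsection{Deterministic estimates for the action}

Let $s$ solve $s'=b(s)$ with $s(0)=1$, and put
$$
B(x):=\int_1^xb(y)\,dy,\qquad \Phi(t):=B(s(t))=\int_0^ts'(u)^2\,du .
$$
The function $s$ is concave, so $t\,b(s(t))\le s(t)$. Since $(s^2)'=G(s^2)\to\infty$, we have $s(t)/\sqrt t\to\infty$. Since $B(x)/\log x\to\infty$, we also have $\Phi(t)/\log t\to\infty$.

\begin{lemma}\label{lem:action}
For each profile $x$ there is $C$ such that, for all $n$,
$$
4B\big(\max_{i\le n}x_i\big)\le\A_n(x)+C,\qquad\sum_{i<n}b(x_i)^2\le\A_n(x)+C,\qquad\Phi(n)\le2\A_n(x)+C .
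$$
In particular, $\A_n(x)/\log n\to\infty$.
\end{lemma}

\begin{proof}
Let $u_i:=(x_{i+1}-x_i+b_i(x_i))_+$. By concavity, $B(x_{i+1})-B(x_i)\le b(x_i)(u_i-b(x_i))$. The right side is at most $u_i^2/4$, and also at most $(u_i^2-b(x_i)^2)/2$. Summing gives the first two bounds. Let $m$ be the last index $i\le n$ with $x_i\ge s(i)$, or $0$ if there is none. Then
$$
\Phi(n)\le\Phi(m)+\sum_{i=m}^{n-1}b(s(i))^2\le B\big(\max_{i\le n}x_i\big)+b(1)^2+\sum_{i<n}b(x_i)^2 ,
$$
which gives the third.
\end{proof}

The next lemma smooths a profile and postpones its cost by one block. It is used for both recurrence and transience.

\begin{lemma}\label{lem:delay}
For each $\eps>0$ there is $\delta\in(0,1)$, depending only on $\eps$ and $\Delta$, with the following property. Let $n_0=1$, $\ell_k=\lceil\delta n_k\rceil$ and $n_{k+1}=n_k+\ell_k$. For a profile $x$, let
\begin{equation}\label{U}
U_k:=\max_{n_k\le m\le n_{k+1}}\ \sum_{n_k\le i<m}\big(x_{i+1}-x_i+b_i(x_i)\big)\ \ge0 .
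\end{equation}
Then there are a profile $y$ with $y_i/\sqrt i\to\infty$ and numbers $u_k\ge0$ such that, for all large $k$,
$$
y_{i+1}-y_i+b_i(y_i)=u_k\quad(n_k\le i<n_{k+1}),\qquad
\A_{n_{k+1}}(y)\le(1+\eps)\sum_{j<k}\frac{U_j^2}{\ell_j}.
$$
\end{lemma}

\begin{proof}
Let $\eta\le1/10$ be small, $\delta:=\eta^3/(4\sqrt\Delta)$ and $h_k:=\eta s(n_k)$. Choose $k_0\geq1$ so that $h_k\ge2$ and $\ell_k\le2\delta n_k$ for $k\ge k_0$. For such $k$,
\begin{equation}\label{small}
\ell_k\sqrt\Delta\,b(h_k/2)\le2\delta n_k\sqrt\Delta\,\frac2\eta\,b(s(n_k))\le\eta h_k .
\end{equation}
Set $y_i:=1$ for $i<n_{k_0}$ and $y_{n_{k_0}}:=x_{n_{k_0}}+h_{k_0}$. Continue by the stated recursion, with
$$
\ell_ku_k:=(1+10\eta)U_{k-1}+h_{k+1}-h_k .
$$
We prove by induction on $k\ge k_0$ that
\begin{equation}\label{inv}
y_{n_k}\ge(1-\eta)h_k,\qquad y_{n_k}+(1+5\eta)U_{k-1}\ge x_{n_k}+h_k .
\end{equation}
Both hold at $k_0$. Assume them at $k$. By \eqref{small} and induction on $i$, we have $y_i\ge y_{n_k}-\eta h_k\ge h_k/2$ throughout the block, and the sum of $b_i(y_i)$ over the block is at most $\eta h_k$. Hence
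$$
y_{n_{k+1}}\ge y_{n_k}+\ell_ku_k-\eta h_k\ge(1-\eta)h_{k+1}.
$$

Let $E_k$ be the sum of $b_i(y_i)-b_i(x_i)$ over the block. If $U_{k-1}+U_k\le h_k/5$, then on the block
$$
y_i\ge x_{n_k}+(1-\eta)h_k-2U_{k-1}\ge x_{n_k}+U_k\ge x_i ,
$$
so $E_k\le0$. Otherwise we use $E_k\le\eta h_k$. In both cases $E_k\le5\eta(U_{k-1}+U_k)$. Thus
$$
y_{n_{k+1}}-x_{n_{k+1}}\ge y_{n_k}-x_{n_k}+\ell_ku_k-E_k-U_k\ge h_{k+1}-(1+5\eta)U_k .
$$
This proves \eqref{inv}. The bound $y_i\ge h_k/2$ shows that $y$ is a profile and that $y_i/\sqrt i\to\infty$.

By the Cauchy--Schwarz inequality, $\sum_{j\le k}(h_{j+1}-h_j)^2/\ell_j\le\eta^2\Phi(n_{k+1})$. Since $\ell_j\ge\ell_{j-1}$, Minkowski's inequality gives
$$
\A_{n_{k+1}}(y)^{1/2}\le C+(1+10\eta)\Big(\sum_{j<k}U_j^2/\ell_j\Big)^{1/2}+\eta\,\Phi(n_{k+1})^{1/2}.
$$
By Lemma~\ref{lem:action} applied to $y$, the first and last terms together are at most $2\eta\A_{n_{k+1}}(y)^{1/2}$ for large $k$. Choose $\eta$ with $(1+10\eta)^2\le(1+\eps)(1-2\eta)^2$.
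\end{proof}

\section{Proof of Theorem~\ref{thm:stack}}\label{sec:stack}

We use the max-flow min-cut theorem \cite[Theorem 3.1]{LP} in the following form. For $g:V\setminus\{\rho\}\to(0,\infty)$, a flow $\theta$ with $\theta\le g$ off the root exists if and only if $\inf_{\pi\in\Pi}\sum_{v\in\pi}g(v)>0$.

\subsection{Finite total drift}

\begin{proof}[Proof of part (a)]
For the stack truncated after $M$ cookies, \cite[Proposition 3.7]{MN} gives $r(v)\le C_M|v|^{-1-D(M)}$ for every vertex $v\ne\rho$ on a ray. In the representation of Section~\ref{sec:forced}, further cookies only insert backward instructions, so they decrease $\Psi$. The bound therefore holds for the full stack. Suppose that $t\mapsto t^{1/\gamma}$ is admissible. Restricting the flow to the sustainable rays gives a flow $\theta'$ with $\theta'(v)\le r(v)^\gamma\le C|v|^{-\gamma(1+D(M))}$ on its support. Hence $\gamma(1+D(M))\le\br_r(\T)$. Letting $M\to\infty$ gives $\br_\bl(\T)\le\br_r(\T)/(D+1)$.

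For the reverse inequality, let $H'(y)$ count the entries $v^{-1}$ before the $y$-th entry $w$ in the uniform sequence at $v$. By \eqref{sandwich}, for $y\ge1$ we have $\Psi_w(z)\ge y$ whenever $z\ge H'(y)+J+1$. Iterating backwards along any ray,
$$
\P(Z_{\xi_{n+m}}\ge y\mid Z_{\xi_n}=z)\ge\P(Y_m\le z),
$$
where $Y_0=y$ and $Y_{i+1}=H'(Y_i)+J+1$, with an independent copy of $(H',J)$ at each step. Up to a shift, this is the comparison chain of \cite{MN} with an infinite stack. Let $g_i$ be the $i$-th iterate of $s\mapsto1/(2-s)$, so that $1-g_i(s)=(i+(1-s)^{-1})^{-1}$. Then
$$
\E s^{Y_m}=g_m(s)^y\prod_{i=0}^{m-1}\E\big[g_i(s)^{J+1}\big].
$$
We have $\log\E(1-h)^{J+1}\sim-(D+1)h$ as $h\to0$. So, if $m\to\infty$ and $y/m\to\mu$, then
$$
\E e^{-tY_m/m}\to e^{-\mu t/(1+t)}(1+t)^{-D-1}.
$$
The limit law is a mixture of Gamma laws, in which the shape $D+1$ has weight $e^{-\mu}$.

Take $n_k=z_k=Q^k$ in Lemma~\ref{lem:block}, for an integer $Q\ge2$. Here $\mu=Q/(Q-1)\le2$ and $z/m=1/(Q-1)$. Hence $\liminf_kp_k\ge cQ^{-D-1}$, with $c$ independent of $Q$. If $\gamma(D+1)<\br_r(\T)$, there are $q>D+1$ and a flow with $\theta(v)^{1/\gamma}\le|v|^{-q}$. For large $Q$, \eqref{blocksum} then holds on every ray. Thus $\br_\bl(\T)\ge\gamma$, and Theorem~\ref{thm:gen} completes the proof.
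\end{proof}

\subsection{Moderately divergent drift}

If the degrees are at most $\Delta$, the Borel--Cantelli lemma shows that, for every flow $\theta$ and $\m_\theta$-a.e. ray,
\begin{equation}\label{lin}
\log(1/\theta(\xi_n))\le2n\log\Delta\qquad\text{for all large }n .
\end{equation}

\begin{proof}[Proof of part (b)]
\textbf{Transience.} Suppose that $\br_G(\T)>1$. There are $\gamma>1$, a flow $\theta$, and a non-null set of rays $\xi$ that satisfy \eqref{lin} and carry a profile $x$ with $\theta(\xi_n)\le Ce^{-\gamma\A_n(x)}$. Fix such a ray, and choose $\eps,\eta\in(0,1/10)$ with
$$
\gamma':=(1+C_0\eta)(1+3\eta)^2(1+\eps)<\gamma .
$$
Apply Lemma~\ref{lem:delay} to $x$. By the Cauchy--Schwarz inequality, $\sum_{j<k}U_j^2/\ell_j\le\A_{n_k}(x)$. So $\A_{n_{k+1}}(y)\le(1+\eps)\A_{n_k}(x)$ for large $k$. By \eqref{lin}, $\ell_ku_k^2=O(n_k)$, and hence $(u_k)$ is bounded.

The profile $y':=(1+3\eta)y$ satisfies $y'_{i+1}-y'_i+(1+3\eta)b_i(y'_i)\le(1+3\eta)u_k$ on the $k$-th block. Since $y_i/\sqrt i\to\infty$, Lemma~\ref{lem:lower} applies to $y'$ on all late blocks. With $z_k:=\lceil(y'_{n_k})^2\rceil$ for $k\ge1$, it gives
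$$
p_0\cdots p_k\ge\exp\{-\gamma'\A_{n_k}(x)-Ck\}\qquad\text{for large }k .
$$
By Lemma~\ref{lem:action}, $\A_{n_k}(x)/k\to\infty$. Thus \eqref{blocksum} holds for $f=\theta$, and Theorem~\ref{thm:gen}(i) gives transience.

\textbf{Recurrence.} Suppose that $\P(\mathcal S)>0$. By Lemma~\ref{lem:01}, it suffices to show that $\br_G(\T)\ge1$. Fix $\eps\in(0,1/2)$, take the blocks of Lemma~\ref{lem:delay}, and choose $\Lambda$ with $\Lambda^2>10\delta^{-1}\log\Delta$. Let $\phi$ be given by Lemma~\ref{lem:upper} for $\eps$ and $2\Lambda$.

Along a fixed path from $\rho$, put $x_i:=\phi(Z_i)$. Define $U_k$ by \eqref{U}, omitting the terms with $Z_i=0$. For $0\le u\le\Lambda\ell_k$, apply the maximal inequality to the exponential supermartingale given by Lemma~\ref{lem:upper} with $t=2u/((1+\eps)\ell_k)$. We obtain
$$
\P(U_k\ge u\mid Z_1,\dots,Z_{n_k})\le\exp\{-u^2/((1+\eps)\ell_k)\}.
$$
So, with $\bar U_k:=U_k\wedge\Lambda\ell_k$, the conditional expectation of $\exp\{\bar U_k^2/((1+2\eps)\ell_k)\}$ is bounded by a constant. By Markov's inequality, there is $C$ such that, on the path to any $v\in\T_{n_k}$, the bound
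\begin{equation}\label{budget}
\sum_{j<k}\bar U_j^2/\ell_j\le(1+2\eps)\log(1/\theta^*(v))+Ck
\end{equation}
fails with probability at most $\theta^*(v)e^{-k}$. Summing over $v$ and $k$ shows that a.s. \eqref{budget} holds for all large $k$ and all $v\in\T_{n_k}$.

Now work on $\mathcal S$, along $\xi^*$, where no term of \eqref{U} is omitted. By \eqref{lin}, the right side of \eqref{budget} is eventually at most $5n_k\log\Delta<\Lambda^2\ell_{k-1}$. Hence $\bar U_j=U_j$ for all large $j$. Lemma~\ref{lem:delay} gives a profile $y$ such that, for large $k$ and $n_k\le n<n_{k+1}$,
$$
\A_n(\xi^*,y)\le(1+\eps)(1+2\eps)\log(1/\theta^*(\xi^*_n))+O(\log n).
$$
By Lemma~\ref{lem:action}, the last term is $o(\A_n(\xi^*,y))$. The flow $\theta^*$ therefore shows that $\br_G(\T)\ge1/((1+\eps)(1+2\eps))$. Let $\eps\to0$.

\textbf{Comparison with cutsets.} The profile $x_i=s(i)$ has $\A_n\le(1+\sqrt\Delta)^2\Phi(n)$ on every ray. By Lemma~\ref{lem:action}, every profile has $\A_n\ge\Phi(n)/2-C$. Therefore
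\begin{equation}\label{compare}
(1+\sqrt\Delta)^{-2}\,\br(\T,\Phi)\le\br_G(\T)\le2\,\br(\T,\Phi).
\end{equation}
The first inequality uses a flow $\theta\le e^{-\gamma\Phi(|\cdot|)}$. For the second, let $\gamma$ and $\theta$ be as in the definition of $\br_G$. For some $C$, the closed set of rays with $\theta(\xi_n)\le Ce^{-\gamma\Phi(n)/2}$ for all $n$ has positive measure, and we restrict $\m_\theta$ to it.

\textbf{Slowly varying drift.} A change of variables gives $z_n=s(n)^2$ and $L=4\Phi$. Since $b_v\sim b$, the profile $x_i=s(i)$ now has $\A_n\le(1+o(1))L(n)$. By the argument for \eqref{compare}, it remains to show that every profile has $\A_n\ge(1-o(1))L(n)$.

Fix $\eps>0$, and write $\bar x=\max_{i\le n}x_i$ and $s=s(n)$. If $B(\bar x)\ge(1-\eps)B(s)$, Lemma~\ref{lem:action} gives $\A_n\ge(1-\eps)L(n)-C$. For the other $n$, the ratio $R:=s/\bar x$ satisfies $2\eps B(s)\le G(s^2)\log R$. Slow variation gives $G(s^2)=o(B(s))$ and $G(\bar x^2)\ge cR^{-1/2}G(s^2)$; see \cite[Proposition 1.5.9a and Theorem 1.5.6]{BGT}. In particular, $R\to\infty$ along these $n$. As $n\ge(s^2-1)/G(s^2)$, Lemma~\ref{lem:action} yields
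$$
\A_n+C\ge(n-1)b(\bar x)^2\ge cRG(s^2)\ge c\eps B(s)R/\log R .
$$
Hence $\A_n\ge L(n)$ for all large such $n$.
\end{proof}

\subsection{Rapidly divergent drift}

In this regime the local times stay bounded on average, and quasi-independence is restored. The passage from correlation bounds to energy is in the spirit of Lyons \cite{Ly} and Pemantle and Peres \cite{PP}.

\begin{proof}[Proof of part (c)]
Let $\Delta$ bound the degrees, and put $W(z):=e^{\sqrt z}$. We have $2(\sqrt{\Psi_w(z)}-\sqrt z)\le t(\Psi_w(z)-z)$ with $t=z^{-1/2}$. By \eqref{sandwich}, for large $z$,
$$
\frac{\E W(\Psi_w(z))^2}{W(z)^2}\le\Big(\frac{e^{-t}}{2-e^t}\Big)^z\,\E(2-e^t)^{J_{z-1}}\le Ce^{-D(z-1)/\sqrt z}\to0 .
$$
Using dominated convergence for small $z$, we find for each $\eps>0$ an $M$ such that
\begin{equation}\label{lyap}
\E\big[W(\Psi_w(z))^k;\ \Psi_w(z)>M\big]\le\eps W(z)^k,\qquad z\ge1,\quad k=1,2 .
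\end{equation}
Let $c_M:=\inf_w\P(\Psi_w(1)\ge M)>0$, and take $\eps=c_1/(2\Delta)$. Note that $r(w)\ge c_1r(w^{-1})$. By \eqref{lyap}, $a_w:=\E[W(Z_w)^2;Z_w>0]$ satisfies $a_w\le W(M)^2r(w)+\eps a_{w^{-1}}$. By induction, $a_w\le Cr(w)$.

Fix $A\subset\T_n$. Let $u_v(z)$ be the probability that the recursion started from $z$ at $v\ne\rho$ is positive somewhere in $A$. We claim that $u_v(z)\le RW(z)u_v(1)$, with $R:=2\Delta/c_M$. This is clear for $|v|=n$. Each child $w$ of $v$ has $c_Mu_w(M)\le u_v(1)$ and $c_1u_w(1)\le u_v(1)$. So downward induction and \eqref{lyap} give
$$
u_v(z)\le\sum_w\big(u_w(M)+R\eps W(z)u_w(1)\big)\le\Big(\frac{\Delta}{c_M}+\frac R2\Big)W(z)u_v(1),
$$
which proves the claim.

Let $E_w$ be the event that $A$ contains an open vertex in the subtree of $w$. Let $w\ne w'$ be children of $v\neq\rho$. The two bounds just proved and the Cauchy--Schwarz inequality give
$$
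\P(E_w)\asymp r(v)u_w(1),\qquad\P(E_w\cap E_{w'})=\E[u_w(Z_w)u_{w'}(Z_{w'})]\asymp r(v)u_w(1)u_{w'}(1).
$$
For the lower bounds, require that $v$ is open and that its first two instructions are $w$ and $w'$. Hence, with constants independent of $A$ and $v$,
\begin{equation}\label{qi}
\P(E_w\cap E_{w'})\asymp\P(E_w)\P(E_{w'})/r(v).
\end{equation}
For $v=\rho$ this holds by independence. Writing $x\wedge y$ for the last common ancestor, we have for any flow
$$
\mathcal E_n:=\sum_{x,y\in\T_n}\frac{\theta(x)\theta(y)}{r(x\wedge y)}=\theta(\rho)^2+\sum_{1\le|v|\le n}\theta(v)^2\Big(\frac1{r(v)}-\frac1{r(v^{-1})}\Big).
$$

Suppose that \eqref{energy} holds. The variable $\sum_{x\in\T_n}\theta(x)\mathbf 1_{\{Z_x>0\}}/r(x)$ has mean $\theta(\rho)$. By \eqref{qi} with $A=\{x,y\}$, its second moment is at most $C\mathcal E_n$, which is bounded. Thus $\P(\mathcal S)>0$.

Conversely, suppose that $\P(\mathcal S)>0$. Let $m(v)\le r(v)$ be the probability that an open ray passes through $v$, and let $\Sigma(v):=\sum_{w^{-1}=v}m(w)\ge m(v)$. We ignore vertices with $m(v)=0$. For any $w\ne w'$, we have $\P(\bigcup_uE_u)\le\sum_u\P(E_u)-\P(E_w\cap E_{w'})$, where $u$ runs over the children of $v$. Taking $A=\T_n$ in \eqref{qi} and letting $n\to\infty$, we get
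$$
\sum_{w\ne w'}m(w)m(w')/r(v)\le C(\Sigma(v)-m(v)).
$$
Define a flow by $\theta(\rho)=1$ and $\theta(w)=\theta(v)m(w)/\Sigma(v)$ for $w^{-1}=v$. Let $e_k:=\sum_{v\in\T_k}\theta(v)^2/m(v)$, so that $e_{k+1}=\sum_{v\in\T_k}\theta(v)^2/\Sigma(v)$. The pairs $x\ne y$ with $x\wedge y=v$ contribute to $\mathcal E_n$ at most
$$
C\theta(v)^2\,\frac{\Sigma(v)-m(v)}{\Sigma(v)^2}\le C\theta(v)^2\Big(\frac1{m(v)}-\frac1{\Sigma(v)}\Big).
$$
Therefore $\mathcal E_n\le C\sum_{k<n}(e_k-e_{k+1})+e_n\le(C+1)e_0$, and \eqref{energy} holds. Lemma~\ref{lem:01} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:power}}\label{sec:power}

Here \eqref{H} holds with $G(x)=\alpha x^{1-a}/(1-a)$, and $\Phi(n)\asymp n^\kappa$. So $\br(\T,\Phi)$ is infinite if $\mathrm{IBN}(\T)>\kappa$ and zero if $\mathrm{IBN}(\T)<\kappa$. Part (i) follows from \eqref{compare} and Theorem~\ref{thm:stack}(b).

For the other parts, put
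$$
p:=2a-1,\quad q:=\frac p{2a},\quad K:=\frac{2^{-a}\alpha}{1-a},\quad A_*:=(2apK)^{1/(2a)},\quad m_*:=\frac{A_*}p .
$$
Then $2q=1-\kappa$, $q+\kappa=1/(2a)$ and $c_*=m_*^2/\kappa$. Along a ray, $Kx^{-p}\le b_i(x)\le Cx^{-p}$, with equality on the left at vertices of degree two. The function $A\mapsto A/(2a)+KA^{-p}$ has its unique minimum at $A_*$, and
\begin{equation}\label{taylor}
\frac A{2a}+KA^{-p}=m_*+\frac{(A-A_*)^2}{2A_*}+O(|A-A_*|^3)\qquad\text{as }A\to A_* .
\end{equation}

\subsection{Recurrence in the critical window}

\begin{proof}[Proof of part (ii)]
Let $t_i:=2m_*i^{-q}$, and let $\psi_z$ be as in Lemma~\ref{lem:step} with $W=\zeta$. We claim that there is $\eps\in(0,\kappa)$ such that, for large $i$, all $z\ge1$ and $A:=\sqrt z\,i^{-1/(2a)}$,
\begin{equation}\label{tilt}
\psi_z(t_i)\le\frac{t_i^2}4-t_i\,i^{-q}\min(KA^{-p},2m_*)+Ci^{\kappa-1-\eps}.
\end{equation}
For $z\ge i^q$ this follows from \eqref{step} with errors $O(z^{-c})$, since $b_v(\sqrt z)\ge i^{-q}KA^{-p}$. For $z<i^q$ we have $\psi_z'(0)\le\E Y/(2\sqrt z)\le-ci^{-q/2}$, while $\psi_z''\le C$ on $[0,1]$ uniformly in $z$. So $\psi_z(t_i)\le-ci^{-3q/2}$ for large $i$, whereas the right side of \eqref{tilt} is $O(i^{-2q})$.

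Along each path from $\rho$, put $S_i:=\sqrt{Z_i}$ and $A_i:=S_i\,i^{-1/(2a)}$. With $\psi_0:=0$, the exponential of $\sum_{i<n}[t_i(S_{i+1}-S_i)-\psi_{Z_i}(t_i)]$ has mean one. By a union bound and the Borel--Cantelli lemma, a.s. this sum is at most $\log|\T_n|+2\log n$ for all large $n$ and all paths of length $n$.

Suppose that, on this event, some ray is open. Summation by parts gives
$$
\sum_{i<n}i^{-q}(S_{i+1}-S_i)\ge n^\kappa A_n+q\sum_{i=2}^{n-1}i^{\kappa-1}A_i-1 .
$$
Also $\sum_{i<n}t_i^2/4=c_*n^\kappa+O(1)$. Set $g(A):=qA+\min(KA^{-p},2m_*)$. Using \eqref{tilt} and dividing by $2m_*$, we obtain
$$
n^\kappa A_n+\sum_{i=2}^{n-1}i^{\kappa-1}g(A_i)\le\frac{m_*}\kappa n^\kappa\Big(1-\frac\sigma{2\log^2n}\Big)+O(n^{\kappa-\eps}).
$$
Fix $\sigma'\in(p,\sigma)$. It follows that, for large $n$,
$$
0\le A_n\le\bar A_n:=n^{-\kappa}\sum_{i=2}^{n-1}i^{\kappa-1}\Big[m_*\Big(1-\frac{\sigma'}{2\log^2i}\Big)-g(A_i)\Big]\le C .
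$$

For $x\ge0$, define $\chi(x):=\min_{0\le A\le x}g(A)+\kappa x-m_*$. We have $g(A)+\kappa A\ge m_*$, with equality only at $A_*$. So $\chi$ is continuous, non-negative, and zero only at $A_*$. For $x$ near $A_*$, any minimiser is near $A_*$, where $g$ is decreasing because $g'(A_*)=-\kappa$. The minimiser is therefore $x$, and \eqref{taylor} gives $\chi(A_*+h)\sim h^2/(2A_*)$ as $h\to0$.

By the definition of $\bar A_n$, and since $A_n\le\bar A_n$,
$$
\bar A_{n+1}-\bar A_n\le-\frac1n\Big[\chi(\bar A_n)+\frac{m_*\sigma'}{2\log^2n}\Big]+O(n^{-2}).
$$
Thus $\bar A_n$ eventually decreases. Its limit must be a zero of $\chi$, so $\bar A_n\downarrow A_*$. The numbers $h_n:=(\bar A_n-A_*)\log n$ are then eventually non-negative, and
$$
h_{n+1}-h_n\le\frac1{n\log n}\Big[h_n-(1-o(1))\frac{h_n^2}{2A_*}-\frac{A_*\sigma'}{2p}+o(1)\Big]
\le\frac{A_*(1-\sigma'/p)+o(1)}{2n\log n}.
$$
Since $\sigma'>p$, this forces $h_n\to-\infty$, a contradiction. Hence $\P(\mathcal S)=0$, and $\X$ is recurrent by Lemma~\ref{lem:01}.
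\end{proof}

\subsection{Transience in the critical window and ruin probabilities}

\begin{proof}[Proof of parts (iii) and (iv)]
Among the first $n$ levels, at most $\log_2|\T_{n+1}|=O(n^\kappa)$ have degree larger than two. Set $n_0=1$, $n_1=3$, and
$$
n_{k+1}:=n_k+\Big\lceil\frac{n_k}{\log^3n_k}\Big\rceil\quad(k\ge1),\qquad y_i:=A_*\Big(1+\frac1{\log i}\Big)i^{1/(2a)}\quad(i\ge3).
$$
The errors in \eqref{step} are $O(z^{-c})$, and $1/(2a)>1/2$. So Lemma~\ref{lem:lower} applies on all late blocks with $\eta=\log^{-3}n_k$. At levels of degree two, \eqref{taylor} gives
$$
u_i=i^{-q}\Big[m_*+\frac{A_*}{2\log^2i}-\frac{A_*}{\log^2i}+O(\log^{-3}i)\Big]
=m_*i^{-q}\Big[1-\frac p{2\log^2i}+O(\log^{-3}i)\Big].
$$
At the other levels $u_i^2=O(i^{\kappa-1})$, and those up to level $n$ contribute $O(n^{\kappa^2})$ in total. There are $O(\log^4n)$ blocks up to level $n$, so the terms $C_0\eta^{-2}$ contribute $O(\log^{10}n)$. With $z_k:=\lceil y_{n_k}^2\rceil$ for $k\ge1$, we conclude that
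\begin{equation}\label{prod}
p_0\cdots p_k\ge\exp\Big\{-c_*n_k^\kappa\Big(1-\frac{p+o(1)}{\log^2n_k}\Big)\Big\}.
\end{equation}
Under the hypothesis of (iii), the uniform flow $\theta(v)=1/|\T_{|v|}|$ therefore satisfies \eqref{blocksum} on every ray. Theorem~\ref{thm:gen}(i) gives transience.

For (iv), fix $\eps\in(0,p)$ and a small constant $\eta$. Follow $y$ up to level $n=n_k$, and then continue by $y_{i+1}=y_i-(1+3\eta)b_i(y_i)$. By convexity, $y_i^{2a}$ decreases by at most $(1+3\eta)2aK$ at each level of degree two, and by at most $C$ at each of the $o(n)$ other levels. It starts above $2aKpn$. So, if $\eta$ is small in terms of $\eps$, then $y_i\ge cn^{1/(2a)}$ for $\ell=\lfloor(p-\eps)n\rfloor$ further steps.

Apply Lemma~\ref{lem:lower} to this last block, on which all $u_i$ vanish. Together with \eqref{prod}, it gives
$$
r(v)\ge\exp\{-(c_*+o(1))n_k^\kappa\}\qquad\text{for }|v|\le n_k+\ell .
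$$
Since $n_k+\ell\sim(2a-\eps)n_k$, $n_{k+1}\sim n_k$ and $\eps$ is arbitrary, (iv) follows.
\end{proof}

\end{document}
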